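# Master-Slave Motifs: Network Response to Link Modifications of Any Size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Adding links to a directed network can lower the spectral gap of its Laplacian and thereby hinder synchronization. Bakrani, Kiran, Eroglu and Pereira studied this effect for a cycle driving a star. They classified small feedback modifications and obtained partial results for large ones. We complete the classification: in all three of their models, whether the gap increases, decreases or stays fixed does not depend on the size of the modification. In particular, the gap always drops by a factor less than four. We derive this from results on general networks. When the cutset starts from one node, we classify the response for every undirected master and a broad family of slaves, and we characterize exactly the slaves for which enhancement persists at all sizes. When it starts from several nodes, we treat vertex-transitive masters under a spectral condition that every cycle satisfies. Two examples show that size independence fails without such hypotheses.

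## 1 Introduction

The synchronizability of a diffusively coupled network is governed by the spectral gap of its graph Laplacian [2]. In an undirected network a new link never lowers the gap. In a directed network it can, which is a form of Braess's paradox [3]. A basic setting for this effect is a master driving a slave, to which one adds links from the slave back to the master.

For links of small weight, eigenvalue perturbation theory applies, and Poignard, Pade and Pereira [4] developed it for master-slave networks. A recent first-order theory for a symmetrized connectivity appears in [5]. Results for finite weights are available for directed acyclic graphs [6], directed chains [7] and single-root digraphs [8]. Jiang et al. [9] determine when the gap tends to zero as selected weights tend to infinity.

The closest work is that of Bakrani, Kiran, Eroglu and Pereira [1], where a cycle $C_n$ drives the hub of a star $S_m$. In their models I and II the cutset is one edge. The feedback starts from the hub in model I and from arbitrary star nodes in model II. Model III also allows cutset edges from any cycle nodes. Outside degenerate cases, they settle model I for all weights and models II and III for small weights. Three questions remain.

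1. In model II, the full criterion for large weights requires a sufficient share of the feedback to start at the hub. This excludes, for instance, feedback from the leaves alone.
2. In model III, large modifications are covered only when the gap belongs to the cycle, and only upper bounds are obtained.
3. For a cutset ending at a leaf, the existence of a critical cycle size is only observed numerically.

The obstacle identified in [1] is that a pair of non-real eigenvalues might appear at large weights and become the spectral gap. We show that such a pair never reaches the original gap. This answers all three questions, and the argument applies well beyond cycles and stars.

### 1.1 Informal statements of the results

#### 1.1.1 Adjacency matrices and graph Laplacians

For a weighted digraph $G$, let $A_{ij}\ge0$ be the weight of the edge from $j$ to $i$, and put $L_G=\operatorname{diag}(A\mathbf 1)-A$. All our digraphs have a spanning diverging tree. Hence $0$ is a simple eigenvalue, and the other eigenvalues have positive real parts. The spectral gap $\lambda_2(L_G)$ is a nonzero eigenvalue of least real part. We write $G$ for the master-slave graph and $G_p$ for its modification. As in [1], all added edges end at one master node.

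#### 1.1.2 Results (informal version)

**Theorem A (informal).** *For any undirected master and any slave, negativity of an explicit index implies hindrance at every size. For a cutset starting from the feedback node, the slaves for which enhancement persists at every size are characterized by one rational function avoiding a quadrant.*

**Theorem B (informal).** *Let the cutset start from the feedback node of any undirected master. For a family of slaves that includes stars with arbitrary cutset weights, the response at every size is determined explicitly. The gap increases exactly when it is below the smallest eigenvalue of the master grounded at that node.*

**Theorem C (informal).** *In model III, the sign of the response does not depend on the size of the modification. The same holds for a class of vertex-transitive masters.*

Like [1], we work with a secular equation. Instead of locating all its roots, we multiply it by a factor that gives its imaginary part a fixed sign in a strip. Such multipliers are a classical device in feedback theory [10]. Comparing grounded eigenvalues across a cut vertex is familiar from the theory of Perron components of undirected graphs [11]. Non-real eigenvalues cause a similar difficulty for diffusions with jump boundary [12, 13], and the drift mechanism of [13] motivated Example 1 below.

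## 2 Applications to synchronization

Consider the network
$$\dot x_i=f(x_i)+\Theta\sum_jA_{ij}H(x_j-x_i).$$
Suppose that $f$ has an inflowing invariant ball on which $Df$ is bounded, that $H(0)=0$, and that $DH(0)$ has real positive eigenvalues. Then synchronized motion is locally attracting for $\Theta>\Theta_c=\varrho/\operatorname{Re}\lambda_2$, where $\varrho$ depends on $f$ and $DH(0)$; see [2] and [1, Section 2]. Thus our theorems compare the thresholds $\Theta_c(G)$ and $\Theta_c(G_p)$.

### 2.1 Hindering synchronization

By Corollary 1 below, in all three cycle-star models and for all weights,
$$\frac{\Theta_c(G_p)}{\Theta_c(G)}<4\cos^2\frac{\pi}{2n}<4 .$$
A network operated at four times its threshold therefore remains above threshold after any such modification. The first bound is sharp. By Theorem B, it is approached in model II as the feedback weight grows, whenever the unmodified gap belongs to the cycle.

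### 2.2 Enhancing synchronization

If the cycle is shorter than the critical size in Corollary 2, every modification in model III lowers $\Theta_c$. For example, take $n=9$, $m=15$ and total cutset weight $1$. Then $\lambda_2(L_G)=8-\sqrt{63}<2-2\cos(\pi/9)$. Synchronization is enhanced however the cutset is spread over the cycle, and whatever the feedback weights are.

## 3 Problem setting and results

The *master* $M$ is a connected undirected weighted graph on nodes $0,\dots,n-1$, with $n\ge2$. The *slave* $S$ is a strongly connected weighted digraph on nodes $0,\dots,m-1$. Fix a probability vector $p\in\mathbb R^n$ and a nonzero vector $c\in\mathbb R^m$ with $c\ge0$. The graph $G$ consists of $M$, $S$ and a cutset edge of weight $c_jp_i$ from master node $i$ to slave node $j$.

A modification has a *size* $\delta>0$ and a *direction* $d$, which is a probability vector in $\mathbb R^m$. It adds an edge of weight $\delta_j=\delta d_j$ from slave node $j$ to master node $0$.

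We write $e_j$ for the coordinate vectors. The star $S_m$ has unit weights, hub $0$ and $m\ge4$ nodes. We call it *hub-driven* if $c=we_0$ with $w>0$. Model III of [1] is $M=C_n$, $n\ge3$, with a hub-driven star and cutset weights $w_i=wp_i$. Model II has $p=e_0$ and $w=1$. Model I has in addition $d=e_0$.

**Definition 1.** Let $L_2=L_S+\operatorname{diag}(c)$, and let $K$ be $L_M$ with row and column $0$ deleted. Put $\alpha=\lambda_2(L_M)$. Let $\beta$ be the least real eigenvalue of $L_2$, let $a$ be the least eigenvalue of $K$, and put $\gamma=\min\{\alpha,\beta\}$.

We show in Section 4 that $\lambda_2(L_G)=\gamma$ and $0<a\le\alpha$.

**Definition 2.** For each distinct eigenvalue $\mu$ of $L_M$, let $E_\mu$ be its orthogonal eigenprojection and $k_\mu$ its multiplicity. Put $r_\mu=e_0^\top E_\mu e_0\ge0$ and $s_\mu=p^\top E_\mu e_0$. Define
$$r(\lambda)=\sum_\mu\frac{r_\mu}{\mu-\lambda},\qquad s(\lambda)=\sum_\mu\frac{s_\mu}{\mu-\lambda},$$
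$$g(\lambda)=d^\top(L_2-\lambda)^{-1}\mathbf 1,\qquad \varphi(\lambda)=1+\lambda g(\lambda).$$
The *response index*, which does not depend on $\delta$, is
$$\sigma=\begin{cases}-s(\beta),&\beta<\alpha,\\ -s_\alpha,&\beta=\alpha,\\ r_\alpha-s_\alpha\varphi(\alpha),&\beta>\alpha.\end{cases}$$

**Theorem A (arbitrary slaves).**

(i) *If $\sigma<0$, then $\operatorname{Re}\lambda_2(L_{G_p})<\gamma$ for every $\delta>0$.*

(ii) *Let $p=e_0$ and fix $S,c,d$. The following are equivalent.*

- (a) *For every master with $a>\beta$ and every $\delta>0$, we have $\operatorname{Re}\lambda_2(L_{G_p})>\gamma$.*
- (b) *There is no $y>0$ for which $g(\beta+iy)$ has both negative real part and negative imaginary part.*

Part (i) extends the intermediate value argument of [1, Theorem C(ii)]. Most of the work in this paper goes into lower bounds such as (ii)(a). A stronger form of (b) gives a full classification.

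**Definition 3.** The triple $(S,c,d)$ is *tame* if $\operatorname{Im}g(\beta+iy)\ge0$ for all $y>0$. It is *matched* if $S$ is undirected and $d$ is a nonnegative linear combination of $c$ and $\mathbf 1$.

Thus any undirected slave is matched when the feedback is uniform or proportional to the cutset.

**Proposition 1.** *The triple $(S,c,d)$ is tame in each of the following cases.*

1. *It is matched.*
2. *$S=S_m$, and $c$ and $d$ are arbitrary.*
3. *$S$ is undirected and vertex-transitive, $c=we_0$, and $d$ is arbitrary.*

**Theorem B (one cutset node).** *Let $M$ be arbitrary, let $p=e_0$, and let $(S,c,d)$ be tame. For every $\delta>0$, all non-real eigenvalues of $L_{G_p}$ have real part greater than $\gamma$, and the following hold.*

(i) *If $\gamma<a$, then $\operatorname{Re}\lambda_2(L_{G_p})>\gamma$.*

(ii) *If $\gamma=a$, then $\lambda_2(L_{G_p})=\gamma$.*

(iii) *Suppose $\gamma>a$. Put $\delta_*=1/(\alpha\, r(\alpha)g(\alpha))$ if $\alpha<\beta$ and $r_\alpha=0$, and put $\delta_*=0$ otherwise. For $\delta\le\delta_*$ we have $\lambda_2(L_{G_p})=\gamma$. For $\delta>\delta_*$ the gap is real and simple, lies in $(a,\gamma)$, and decreases strictly to $a$ as $\delta\to\infty$.*

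(iv) *For a hub-driven star, all non-real eigenvalues have real part greater than $(m+w)/2$, and $\lambda_2(L_{G_p})$ is real.*

**Theorem C (several cutset nodes).** *Let $p$ be arbitrary. Suppose that $(S,c,d)$ is matched, or that $S$ is a hub-driven star with arbitrary $d$. Let $M$ be vertex-transitive and satisfy*
$$\beta\le\frac\alpha2\qquad\text{or}\qquad\sum_{\mu>\alpha}\frac{k_\mu\,\alpha}{\mu-\alpha}\le\frac{1+k_\alpha}{2}.\tag{3.1}$$
*For every $\delta>0$, all non-real eigenvalues of $L_{G_p}$ have real part greater than $\gamma$, and the following hold.*

(i) *If $\sigma<0$, then $\lambda_2(L_{G_p})$ is real and simple, lies in $(a,\gamma)$, and decreases strictly with $\delta$.*

(ii) *If $\sigma=0$, or if $\sigma>0$, $\alpha\le\beta$ and $k_\alpha\ge2$, then $\lambda_2(L_{G_p})=\gamma$.*

(iii) *In all other cases, $\operatorname{Re}\lambda_2(L_{G_p})>\gamma$.*

*For every vertex-transitive master, $\beta<a$ implies both (3.1) and case (iii).*

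For the cycle-star models, put $\alpha_l=2-2\cos(l\pi/n)$. Here $\beta$ is the smaller root of $\lambda^2-(m+w)\lambda+w$. Write $\beta=2-2\cos\theta$ with $0<\theta<\pi$, and set
$$T=\begin{cases}\displaystyle\sum_{j=0}^{n-1} w_j\cos\Big(\frac n2-j\Big)\theta,&\beta\le\alpha_2,\\[3mm] \displaystyle 1-\frac{1-d_0\alpha_2}{\alpha_2^2-(m+w)\alpha_2+w}\sum_{j=0}^{n-1}w_j\cos\frac{2\pi j}n,&\beta>\alpha_2.\end{cases}$$

**Corollary 1 (models I, II and III).** *For every cutset and every modification, the following hold.*

1. *If $T<0$, then $\lambda_2(L_{G_p})$ is real and $\alpha_1<\lambda_2(L_{G_p})<\lambda_2(L_G)$.*
2. *If $T>0$ and $\beta<\alpha_2$, then $\operatorname{Re}\lambda_2(L_{G_p})>\lambda_2(L_G)$. This case occurs whenever $\beta<\alpha_1$.*
3. *Otherwise $\lambda_2(L_{G_p})=\lambda_2(L_G)$.*

*In models I and II, the gap is always real, and $\lambda_2(L_{G_p})-\lambda_2(L_G)$ has the sign of $\alpha_1-\beta$.*

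**Remark.** Up to a positive factor, $T$ is the quantity that decides the response to small modifications in [1, Theorem C(i)]. Corollary 1 shows that it decides the response at every size. For the spectral gap, it also removes the hypotheses $\delta<\delta_0\beta^+_{m,1}$ and $\beta\notin\{\alpha_l\}$ of [1].

**Corollary 2 (leaf connection).** *Let $M=C_n$, $p=e_0$ and $S=S_m$. Let $c=we_0$ (hub connection) or $c=we_1$ (leaf connection), and put*
$$n_c=\frac{\pi}{2\arcsin(\sqrt\beta/2)}.$$
*Every modification lowers $\operatorname{Re}\lambda_2$ if $n>n_c$, and raises it if $n<n_c$. The value of $n_c$ is strictly larger for the leaf connection than for the hub connection. For the leaf connection with $w=1$, we have $n_c=\pi\sqrt{2m}\,(1+o(1))$ as $m\to\infty$.*

## 4 The Laplacian matrices

### 4.1 The Laplacian $L_G$ of the unmodified graph and its spectrum

We have
$$L_G=\begin{pmatrix}L_M&0\\-cp^\top&L_2\end{pmatrix}.$$

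**Lemma 1.** *The eigenvalue $\beta$ of $L_2$ is positive and simple, and all its other eigenvalues have larger real part. The function $g$ is positive and strictly increasing on $(-\infty,\beta)$, and $\kappa:=\lim_{\lambda\to\beta}(\beta-\lambda)g(\lambda)>0$. Moreover, $\varphi=d^\top(L_2-\lambda)^{-1}c$.*

*Proof.* Apply the Perron-Frobenius theorem [14] to the irreducible nonnegative matrix $tI-L_2$, with $t$ large. It shows that $\beta$ is simple, has strictly least real part, and has positive left and right eigenvectors. The last fact gives $\kappa>0$. Pairing the left eigenvector with $L_2\mathbf 1=c$ gives $\beta>0$.

For $\lambda<\beta$, the Neumann series shows that $(L_2-\lambda)^{-1}$ is entrywise positive. Hence $g>0$ and $g'>0$ there. The formula for $\varphi$ follows from $c=L_2\mathbf 1$. ∎

The triangular form of $L_G$ now gives $\lambda_2(L_G)=\gamma$.

**Lemma 2.** *Let $a_j$ be the distinct eigenvalues of $K$, and put*
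$$h(\lambda)=1+\mathbf 1^\top K(K-\lambda)^{-1}\mathbf 1=1+\sum_j\frac{b_j}{a_j-\lambda}.$$
*Then $b_j\ge0$, the function $h$ has a pole at $a$, and*
$$\det(L_M-\lambda)=-\lambda h(\lambda)\det(K-\lambda),\qquad r(\lambda)=-\frac1{\lambda h(\lambda)}.\tag{4.1}$$
*We have $0<a\le\alpha$, with $r<0$ on $(0,a)$ and $r>0$ on $(a,\alpha)$. If $a<\alpha$, then $r(a)=0$, and $a$ is simple and is the only eigenvalue of $K$ below $\alpha$.*

*Proof.* Since $M$ is connected, $K$ is positive definite, so $b_j\ge0$. By Perron-Frobenius, $K$ has a nonnegative eigenvector for $a$. This vector is not orthogonal to $\mathbf 1$, so $a$ is a pole of $h$.

The weights of the edges at node $0$ form the vector $K\mathbf 1$. The Schur complement of $K-\lambda$ in $L_M-\lambda$ is therefore
$$\mathbf 1^\top K\mathbf 1-\lambda-\mathbf 1^\top K^2(K-\lambda)^{-1}\mathbf 1=-\lambda h(\lambda).$$
This proves (4.1). The statements on the eigenvalues of $K$ follow from Cauchy interlacing [14]. Finally, $r$ is strictly increasing on $(0,\alpha)$ and tends to $0$ at $a$. ∎

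**Lemma 3.** *For a hub-driven star, write $\lambda^2-(m+w)\lambda+w=(\beta-\lambda)(B-\lambda)$. Then $\beta<1$, $B>m$ and $(B-\beta)^2\ge12\beta B$. With $\varepsilon=\beta(1-d_0B)$, we have*
$$\varphi(\lambda)=\frac{w(1-d_0\lambda)}{(\beta-\lambda)(B-\lambda)},\qquad g(\lambda)=\frac1{\beta-\lambda}\Big(1+\frac{\varepsilon}{B-\lambda}\Big).\tag{4.2}$$

*Proof.* The quadratic is positive at $0$ and negative at $1$ and at $m$. The solution of $(L_2-\lambda)v=we_0$ equals $w/(\lambda^2-(m+w)\lambda+w)$ at each leaf, and $1-\lambda$ times this at the hub. This gives $\varphi$. By Lemma 1, $\beta$ is the least pole of $\varphi$, so it is the smaller root. The formula for $g=(\varphi-1)/\lambda$ follows from $w=\beta B$. Lastly, $(B-\beta)^2=(m+w)^2-4w\ge4(m-1)w\ge12w$. ∎

### 4.2 The Laplacian $L_{G_p}$ of the modified graph

The modification has rank one:
$$L_{G_p}=L_G+\delta\begin{pmatrix}e_0\\0\end{pmatrix}\begin{pmatrix}e_0\\-d\end{pmatrix}^{\!\top}.\tag{4.3}$$

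## 5 Proofs of the main results

### 5.1 Preliminaries, definitions and notations

We write $\lambda=x+iy$. We denote the closed first quadrant by $\mathcal Q^+$ and the closed fourth quadrant by $\mathcal Q^-$. A product of two elements of $\mathcal Q^+$ has nonnegative imaginary part, and a product of two elements of $\mathcal Q^-$ has nonpositive imaginary part. Since $L_{G_p}$ is real, it suffices to exclude non-real eigenvalues with $y>0$.

**Lemma 4.** *If $(S,c,d)$ is tame, then $\operatorname{Im}g(\lambda)\ge0$ whenever $x\le\beta$ and $y>0$.*

*Proof.* The function $\operatorname{Im}g$ is harmonic in $\{x<\beta,\ y>0\}$. It vanishes on the horizontal boundary and at infinity, and it is nonnegative on the vertical boundary. Near the corner, $g$ is the sum of $\kappa/(\beta-\lambda)$ and an analytic function that is real at $\beta$. Hence $\liminf\operatorname{Im}g\ge0$ at the corner. The minimum principle gives the claim. ∎

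### 5.2 The secular equation

**Lemma 5.** *We have $\det(L_{G_p}-\lambda)=\det(L_G-\lambda)\,(1+\delta F(\lambda))$, where*
$$F=r-\varphi s=\frac gn+\sum_{\mu\ge\alpha}\frac{r_\mu-s_\mu\varphi}{\mu-\lambda}.\tag{5.1}$$
*If $p=e_0$, then*
$$\det(L_{G_p}-\lambda)=-\lambda\det(K-\lambda)\det(L_2-\lambda)\,\big(h(\lambda)+\delta g(\lambda)\big).\tag{5.2}$$
*In this case $L_{G_p}$ has no eigenvalue in $(0,\min\{a,\beta\})$, and if $\beta<a$, it has none in $(0,\beta]$.*

*Proof.* The two blocks of $(L_G-\lambda)^{-1}\binom{e_0}{0}$ are $(L_M-\lambda)^{-1}e_0$ and $s(\lambda)(L_2-\lambda)^{-1}c$. The determinant formula for the rank-one update (4.3) therefore gives $F=r-\varphi s$. The second expression in (5.1) uses $r_0=s_0=1/n$.

If $p=e_0$, then $s=r$, so $F=-\lambda rg=g/h$. Now (4.1) gives (5.2). On $(0,\min\{a,\beta\})$ no factor in (5.2) vanishes. If $\beta<a$, the simple zero of $\det(L_2-\lambda)$ at $\beta$ is cancelled by the pole of $g$. ∎

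### 5.3 Proof of Theorem A

(i) By (5.1), $F$ is continuous on $[0,\gamma)$. The number $1+\delta F(0)$ is the product of the nonzero eigenvalues of $L_{G_p}$ divided by the same product for $L_G$. It is therefore positive. As $\lambda\uparrow\gamma$, the leading term of $F$ is
$$\frac{\sigma\beta\kappa}{\beta-\lambda},\qquad\frac{\sigma\beta\kappa}{(\beta-\lambda)^2},\qquad\frac{\sigma}{\alpha-\lambda}$$
in the cases $\beta<\alpha$, $\beta=\alpha$ and $\beta>\alpha$, respectively. If $\sigma<0$, then $F\to-\infty$, so $1+\delta F$ has a zero in $(0,\gamma)$.

(ii) Assume (b), and let $a>\beta$. Then $\gamma=\beta<\alpha$. For $y>0$, the number $h(\beta+iy)$ lies in the open first quadrant, so $h+\delta g$ does not vanish at $\beta+iy$. By Lemma 5, no eigenvalue lies on the line $x=\beta$ for any $\delta>0$.

For small $\delta$, the simple eigenvalue $\beta$ of $L_G$ remains real. It cannot lie in $(0,\beta]$, so it moves to the right. Thus $0$ is the only eigenvalue to the left of the line for small $\delta>0$. By continuity, the same holds for all $\delta>0$.

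Conversely, suppose that $-g(\beta+iy)$ lies in the open first quadrant for some $y>0$. Take as master a star centred at node $0$, with $N$ edges of weight $a>\beta$. Then $K=aI$ and
$$h(\beta+iy)=1+\frac{Na}{a-\beta-iy}.$$
The argument of this number tends to $0$ as $a\to\infty$, and to $\arctan(N\beta/y)$ as $a\downarrow\beta$. It therefore takes every value in $(0,\pi/2)$ for suitable $N$ and $a$. Hence we can choose $N$, $a$ and $\delta$ so that $h+\delta g$ vanishes at $\beta+iy$. Then (a) fails. ∎

### 5.4 Proof of Theorem B

Let $x\le\gamma$ and $y>0$. The two determinants on the right of (5.2) are nonzero. Also $\operatorname{Im}(h+\delta g)>0$, by Lemmas 2 and 4. So $\lambda$ is not an eigenvalue. It remains to find the eigenvalues in $(0,\gamma]$.

(i) Here $\gamma=\beta<a$, and Lemma 5 shows that there are none.

(ii) By Lemma 5 there are none in $(0,a)$. The function $h+\delta g$ has at most a simple pole at $a$. It is thus enough to show that $\det(K-\lambda)\det(L_2-\lambda)$ has a multiple zero there. If $\beta=a$, both factors vanish. If $\alpha=a$, then $\det(L_M-\lambda)$ vanishes at a pole of $h$, and (4.1) shows that $\det(K-\lambda)$ has a multiple zero.

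(iii) Since $a<\alpha$, the zero of $\det(K-\lambda)$ at $a$ is simple. It is cancelled by the pole of $h$, so there is no eigenvalue in $(0,a]$. On $(a,\gamma)$ both determinants are nonzero, and $h+\delta g$ increases from $-\infty$ with positive derivative. By (4.1), its limit at $\gamma$ is
$$\begin{cases}+\infty,&\beta\le\alpha,\\ \delta g(\alpha),&\alpha<\beta,\ r_\alpha>0,\\ \delta g(\alpha)-1/(\alpha r(\alpha)),&\alpha<\beta,\ r_\alpha=0.\end{cases}$$
Hence there is exactly one zero in $(a,\gamma)$ if $\delta>\delta_*$, and it is simple. Otherwise there is none. Since $g>0$, this zero decreases strictly with $\delta$. It tends to $a$, because $h(\lambda)+\delta g(\lambda)>0$ for any fixed $\lambda\in(a,\gamma)$ once $\delta$ is large.

If $0<\delta\le\delta_*$, then $r_\alpha=0$. An eigenvector $v$ of $L_M$ for $\alpha$ then has $v_0=0$. So $\binom v0$ is an eigenvector of $L_{G_p}$ for $\alpha=\gamma$.

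(iv) Let $y>0$ and $x\le(m+w)/2=(\beta+B)/2$. For real $t$, put $\theta_t=\arg\frac1{t-\lambda}\in(0,\pi)$, and put $\theta_\infty=0$. This angle decreases with $t$, and the bound on $x$ gives $\theta_\beta+\theta_B\le\pi$. Since $1/d_0\ge1>\beta$, formula (4.2) yields
$$\arg\varphi=\theta_\beta+\theta_B-\theta_{1/d_0}\in(0,\pi].$$
Moreover,
$$\operatorname{Im}(\lambda h)=y+y\sum_j\frac{a_jb_j}{|a_j-\lambda|^2}>0.$$
Thus $\lambda(h+\delta g)=\lambda h+\delta(\varphi-1)$ has positive imaginary part. As $K$ and $L_2$ are symmetric, (5.2) shows that $\lambda$ is not an eigenvalue.

Finally, the difference of the coordinate vectors of two leaves is a left eigenvector of $L_{G_p}$ with eigenvalue $1<(m+w)/2$. Hence the gap is real. ∎

### 5.5 Proof of Theorem C

By vertex-transitivity, the positive semidefinite matrix $E_\mu$ has constant diagonal. Therefore
$$r_\mu=k_\mu/n,\qquad|s_\mu|\le r_\mu.\tag{5.3}$$
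Let $\Omega=\{\lambda:0<x\le\gamma\}$. The proof rests on the next lemma, which is proved in Section 5.5.1.

**Lemma 6.** *There is a real rational function $P$, positive on $(0,\gamma)$ and zero at $\gamma$, such that $P$ and $W=PF$ have no poles in $\Omega$ and the following hold.*

1. *There is a continuous function $\vartheta>0$ on $\Omega$ such that $\operatorname{Im}P\le0$ and $\operatorname{Im}W\le-\vartheta(\lambda)y$ for all $\lambda\in\Omega$ with $y>0$.*
2. *$W(\gamma)$ is a positive multiple of $\sigma$.*
3. *The function $\det(L_G-\lambda)/P(\lambda)$ has no poles in $\Omega$. It has no zeros there, except for a zero at $\gamma$ when $\alpha\le\beta$ and $k_\alpha\ge2$.*

Put $\Psi=P+\delta W$. By Lemma 5,
$$\det(L_{G_p}-\lambda)=\frac{\det(L_G-\lambda)}{P(\lambda)}\,\Psi(\lambda).$$
For $\lambda\in\Omega$ with $y>0$, we have $\operatorname{Im}\Psi\le-\delta\vartheta y<0$. So $\Omega$ contains no non-real eigenvalue. Dividing by $y$ and letting $y\downarrow0$ gives $\Psi'<0$ on $(0,\gamma]$.

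By (5.3), on $(0,\alpha)$ we have
$$r-s=\sum_{\mu\ge\alpha}\frac{r_\mu-s_\mu}{\mu-\lambda}\ge0 .$$
Let $\lambda\in(0,\gamma)$ with $\lambda\le a$. Then $r(\lambda)\le0$, so $F=-\lambda rg+\varphi(r-s)\ge0$. Hence $\Psi(\lambda)>0$. At the other end of the interval, $\Psi(\gamma)=\delta W(\gamma)$ has the sign of $\sigma$.

If $\sigma<0$, then $\Psi$ has exactly one zero $\lambda_*$ in $(0,\gamma)$. It is simple and exceeds $a$. Since $W(\lambda_*)=-P(\lambda_*)/\delta<0$, increasing $\delta$ makes $\Psi(\lambda_*)$ negative and moves the zero to the left. This proves (i).

If $\sigma\ge0$, then $\Psi>0$ on $(0,\gamma)$. The point $\gamma$ is an eigenvalue exactly when $\sigma=0$, or when $\alpha\le\beta$ and $k_\alpha\ge2$. This proves (ii) and (iii).

For the last assertion, note that $r(\alpha/2)\ge2(k_\alpha-1)/(n\alpha)\ge0$. Lemma 2 then gives $a\le\alpha/2$. If $\beta<a$, it follows that (3.1) holds and that $\sigma=-s(\beta)\ge-r(\beta)>0$. ∎

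#### 5.5.1 Proof of Lemma 6

We take $P=\omega\eta$, where $\eta$ is adapted to the slave and $\omega$ to the master.

**Step 1: the slave factor.** We construct a real rational function $\eta$ that is positive on $(0,\beta)$. In the strip $0<x\le\beta$ it will have no poles, and its only zero will be a simple zero at $\beta$. Put
$$\chi=\eta g,\qquad Y_1=\eta(1-\varphi)=-\lambda\chi,\qquad Y_2=\eta(1+\varphi)=2\eta+\lambda\chi.$$
For $0<x\le\beta$ and $y>0$, we shall have
$$\eta\in\mathcal Q^-,\qquad\operatorname{Re}Y_1\ge-\tfrac43x,\qquad\operatorname{Re}Y_2\ge0,\qquad\operatorname{Im}Y_j\le-\tfrac{11}{12}y\quad(j=1,2).\tag{5.4}$$

Suppose first that
$$g(\lambda)=\sum_j\frac{\kappa_j}{\beta_j-\lambda},\qquad\kappa_j\ge0,\quad\sum_j\kappa_j=1,\quad\beta_j\ge\beta.\tag{5.5}$$
This holds for matched triples. Indeed, let $d=t_1c+t_2\mathbf 1$ with $t_1,t_2\ge0$, and let $\Pi_j$ be the eigenprojections of $L_2$. Since $c=L_2\mathbf 1$, we get $\kappa_j=(t_1\beta_j+t_2)\|\Pi_j\mathbf 1\|^2$, and $\sum_j\kappa_j=d^\top\mathbf 1=1$. It also holds for a hub-driven star with $\varepsilon\le0$. There, by (4.2), the two coefficients are $\kappa>0$ and $-\varepsilon/(B-\beta)\ge0$, and they sum to $1$.

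Under (5.5), take $\eta=1/g$, so that $\chi=1$. The function $g$ has no zeros in the strip, and $g\in\mathcal Q^+$ for $y>0$. By the Cauchy-Schwarz inequality,
$$|g|^2\le\sum_j\frac{\kappa_j}{|\beta_j-\lambda|^2}=\frac{\operatorname{Im}g}{y}.$$
Hence $\operatorname{Re}\eta\ge0$ and $\operatorname{Im}\eta\le-y$. Since $Y_1=-\lambda$ and $Y_2=2\eta+\lambda$, this gives (5.4).

The remaining case is a hub-driven star with $0<\varepsilon\le\beta$. Take $\eta=\beta-\lambda$, so that $\chi=1+\varepsilon/(B-\lambda)$. With
$$\zeta=\frac{\varepsilon\lambda}{B-\lambda}=\frac{\varepsilon B}{B-\lambda}-\varepsilon,$$
we have $Y_1=-\lambda-\zeta$ and $Y_2=2\beta-\lambda+\zeta$. Lemma 3 gives
$$-\beta\le\operatorname{Re}\zeta\le\frac{\varepsilon x}{B-x}\le\frac x3,\qquad0\le\operatorname{Im}\zeta\le\frac{\beta B\,y}{(B-\beta)^2}\le\frac y{12}.$$
Again (5.4) follows.

In both cases, (5.1) can be written as
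$$\eta F=\frac\chi n+\sum_{\mu\ge\alpha}\frac1{\mu-\lambda}\Big(\frac{r_\mu+s_\mu}2Y_1+\frac{r_\mu-s_\mu}2Y_2\Big).\tag{5.6}$$
By (5.3), the two coefficients in each bracket are nonnegative and sum to $k_\mu/n$. In Steps 2 and 3, the estimates are for $\lambda\in\Omega$ with $y>0$.

**Step 2: the case $\beta\le\alpha/2$.** Take $\omega=1/\lambda\in\mathcal Q^-$. Then $\operatorname{Im}P\le0$, and (5.6) shows that $W$ has no poles in $\Omega$.

For $\mu\ge\alpha$, we have $\omega Y_1/(\mu-\lambda)=-\chi/(\mu-\lambda)$. This is the negative of a product of two elements of $\mathcal Q^+$. Also,
$$\lambda(\mu-\lambda)=x(\mu-x)+y^2+iy(\mu-2x)\in\mathcal Q^+,$$
so $\omega Y_2/(\mu-\lambda)$ is a product of two elements of $\mathcal Q^-$. Both terms therefore have nonpositive imaginary part.

Finally, $\operatorname{Im}(\chi/\lambda)\le-y/|\lambda|^2$. When $\chi\not\equiv1$, this uses $\operatorname{Im}(\lambda(B-\lambda))=y(B-2x)>0$. Thus part 1 holds with $\vartheta=1/(n|\lambda|^2)$.

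**Step 3: the case $\beta>\alpha/2$.** Take $\omega=\alpha-\lambda\in\mathcal Q^-$. Again $\operatorname{Im}P\le0$, and $W$ has no poles in $\Omega$.

The first term of (5.6) satisfies $\operatorname{Im}(\omega\chi)\le-y$. This is clear if $\chi\equiv1$. Otherwise $\alpha<2\beta<B$, and
$$\operatorname{Im}(\omega\chi)=-y-\frac{\varepsilon y(B-\alpha)}{|B-\lambda|^2}.$$
By (5.4), the term $\mu=\alpha$ contributes at most $-\frac{11}{12}k_\alpha y/n$ to $\operatorname{Im}W$.

For $\mu>\alpha$, put $Z=(\alpha-\lambda)/(\mu-\lambda)$. Since $x\le\alpha$,
$$\operatorname{Re}Z=\frac{(\alpha-x)(\mu-x)+y^2}{|\mu-\lambda|^2}\ge0,\qquad0\le-\operatorname{Im}Z=\frac{y(\mu-\alpha)}{|\mu-\lambda|^2}\le\frac y{\mu-\alpha}.$$
Hence, for $j=1,2$,
$$\operatorname{Im}(Y_jZ)=\operatorname{Re}Y_j\operatorname{Im}Z+\operatorname{Im}Y_j\operatorname{Re}Z\le\frac43\,\frac{\alpha y}{\mu-\alpha}.$$
Summing and using the second alternative in (3.1), we obtain
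$$\operatorname{Im}W\le-\frac yn\Big(1+\frac{11}{12}k_\alpha-\frac23(1+k_\alpha)\Big)\le-\frac{1+k_\alpha}{4n}\,y.$$
This proves part 1.

**Step 4: the point $\gamma$.** We have $W=\omega\,\big(\eta r-(\eta+\lambda\chi)s\big)$. Therefore
$$W(\gamma)=\begin{cases}\omega(\beta)\,\beta\chi(\beta)\,\sigma,&\beta<\alpha,\\ \beta\chi(\beta)\,\sigma,&\beta=\alpha,\\ \eta(\alpha)\,\sigma,&\beta>\alpha.\end{cases}$$
This proves part 2.

In $\Omega$, both $\det(L_G-\lambda)$ and $P$ vanish only at $\gamma$. If $\beta=\gamma$, the factors $\det(L_2-\lambda)$ and $\eta$ both vanish simply there. If $\alpha=\gamma$, the factor $\det(L_M-\lambda)$ vanishes to order $k_\alpha$, and $\omega$ vanishes simply. This proves part 3. ∎

### 5.6 Proofs of the corollaries

*Proof of Corollary 1.* For $C_n$, we have $\alpha=\alpha_2$, $k_\alpha=2$ and $(E_\alpha)_{j0}=\frac2n\cos\frac{2\pi j}n$. The matrix $K$ is tridiagonal with eigenvalues $\alpha_1,\dots,\alpha_{n-1}$, so $a=\alpha_1$. Lemma 7 in Appendix B verifies (3.1).

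It remains to compare $\sigma$ with $T$.

- If $\beta<\alpha_2$, then $0<\theta<2\pi/n$, and Lemma 7 gives $\sigma=T/\big(2w\sin\theta\sin\frac{n\theta}2\big)$.
- If $\beta=\alpha_2$, then $\sigma=2T/(nw)$.
- If $\beta>\alpha_2$, then (4.2) gives $\sigma=2T/n$.

So $\sigma$ and $T$ have the same sign, and Theorem C applies. The statement on models I and II follows from Proposition 1 and Theorem B, where $\delta_*=0$ because $r_\alpha>0$. ∎

The bound in Section 2.1 follows, since $\gamma/\alpha_1\le\alpha_2/\alpha_1=4\cos^2(\pi/2n)$.

*Proof of Corollary 2.* Normalize the positive eigenvector of $L_2$ to equal $1$ at the hub. Its leaf entries are $1/(1+c_k-\beta)>0$, so $\beta<1$. The hub row reads
$$m-1+c_0-\beta=\sum_{k=1}^{m-1}\frac1{1+c_k-\beta}.\tag{5.7}$$
The first claim follows from Proposition 1 and Theorem B, since $a=\alpha_1=4\sin^2(\pi/2n)$.

Let $U(t)=t+(m-1)t/(1-t)$, which increases on $(0,1)$. For the hub connection, (5.7) says that $U(\beta)=w$. For the leaf connection, it says that
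$$\frac1{1+w-\beta}=1-\beta-\frac{(m-2)\beta}{1-\beta}.\tag{5.8}$$
Thus $(1-\beta)(1+w-\beta)>1$, and
$$U(\beta)=\frac1{1-\beta}-\frac1{1+w-\beta}=\frac{w}{(1-\beta)(1+w-\beta)}<w.$$
Hence the leaf connection has the smaller $\beta$ and the larger $n_c$. For $w=1$ and $m\to\infty$, equation (5.8) gives first $\beta\to0$ and then $m\beta\to1/2$. ∎

## 6 Conclusions

In the cycle-star models, an infinitesimal modification predicts the sign of the response to every larger modification in the same direction. The resulting loss in the gap is always by a factor less than four. With one cutset node, the critical cycle size of [1] is an instance of a comparison between $a$ and $\beta$ that applies to every undirected master.

Size independence is not automatic: Appendix A shows that either the slave or the master can destroy it. Our arguments use a cutset matrix of rank one and feedback into one master node, as do the models of [1]. Feedback into several master nodes is not covered here.

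## Appendix A. Networks whose response depends on the size

**Example 1 (an undirected slave can violate condition (b) of Theorem A).** Take three layers of $1$, $N$ and $N^2$ nodes. Join the first two layers completely with weights $1/N$, and the last two completely with weights $1/N^2$. Let $c$ be the indicator of the third layer and $d$ the indicator of the first.

On vectors that are constant on layers, $L_2$ acts as
$$\begin{pmatrix}1&-1&0\\-1/N&1+1/N&-1\\0&-1/N&1+1/N\end{pmatrix}.$$
This subspace contains both $\mathbf 1$ and the positive eigenvector. As $N\to\infty$, we therefore have $\beta\to1$ and, with $z=-i/2$,
$$g(\beta+i/2)\longrightarrow z^{-1}+z^{-2}+z^{-3}=-4-6i.$$
So (b) fails for large $N$. For a suitable master with $a>\beta$, small modifications strictly increase the gap, but some larger one does not.

**Example 2 (condition (3.1) cannot be dropped).** Fix a hub-driven star and any $d$. Since $\varphi\to\infty$ at $\beta$, we can choose $0<\lambda_0<\alpha<\beta$ with $\varphi(\lambda_0)>3$.

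Split an even number $n\ge4$ of master nodes into two equal halves. Join every pair within a half with weight $(4-\alpha)/n$, and every other pair with weight $\alpha/n$. This graph is vertex-transitive. Its Laplacian has simple eigenvalues $0$ and $\alpha$, and the eigenvalue $2$ with multiplicity $n-2$.

Take $p=\frac13e_0+\frac23e_j$, with $j$ in the half not containing $0$. Then (5.1) becomes
$$F=\frac gn+\frac{1+\varphi/3}{n(\alpha-\lambda)}+\frac{n-2}n\cdot\frac{1-\varphi/3}{2-\lambda}.$$
Here $\sigma>0$, and for small $\delta$ the gap is $\alpha+\delta\sigma+O(\delta^2)>\alpha$. However, $F(\lambda_0)<0$ for large $n$. For $\delta=-1/F(\lambda_0)$, the number $\lambda_0<\alpha$ is an eigenvalue of $L_{G_p}$. Thus the same links raise the gap when they are weak and lower it at a larger weight.

## Appendix B. Technical lemmas

**Lemma 7.** *Let $M=C_n$, and let $\lambda=2-2\cos\theta$ with $0<\theta<\pi$ and $\sin(n\theta/2)\ne0$. Then*
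$$\big[(L_M-\lambda)^{-1}\big]_{j0}=-\frac{\cos(\frac n2-j)\theta}{2\sin\theta\,\sin\frac{n\theta}2}.$$
*Moreover, with $\theta_1=2\pi/n$,*
$$\sum_{\mu>\alpha}\frac{k_\mu\alpha}{\mu-\alpha}=1+\frac{\cos\theta_1}{1+\cos\theta_1}<\frac32=\frac{1+k_\alpha}2.$$

*Proof.* The vector $v_j=\cos(\frac n2-j)\theta$ satisfies $(L_M-\lambda)v=-2\sin\theta\sin\frac{n\theta}2\,e_0$. This gives the first formula.

Put $\theta=\theta_1+t$, so that $\lambda-\alpha=2t\sin\theta_1+t^2\cos\theta_1+O(t^3)$. Then
$$\sum_\mu\frac{k_\mu}{\mu-\lambda}=-\frac{n\cot(n\theta/2)}{2\sin\theta}=-\frac1{t\sin\theta_1}+\frac{\cos\theta_1}{\sin^2\theta_1}+O(t),$$
$$\frac2{\alpha-\lambda}=-\frac1{t\sin\theta_1}+\frac{\cos\theta_1}{2\sin^2\theta_1}+O(t).$$
Subtracting and letting $t\to0$ gives
$$-\frac1\alpha+\sum_{\mu>\alpha}\frac{k_\mu}{\mu-\alpha}=\frac{\cos\theta_1}{2\sin^2\theta_1}.$$
Multiplying by $\alpha=2(1-\cos\theta_1)$ finishes the proof. ∎

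*Proof of Proposition 1.* Case 1 follows from (5.5). For the other cases, put $u=(L_2-\lambda)^{-1}\mathbf 1$. Since $g=d^\top u$, it suffices to show that $\operatorname{Im}u_j>0$ for every $j$ when $\lambda=\beta+iy$ and $y>0$.

*Case 2.* For each leaf $k$, put $t_k=1+c_k-\beta$. The derivation of (5.7) is valid for every $c$, and it shows that $t_k>0$. The leaf equations give
$$u_k=\frac{1+u_0}{t_k-iy}.$$
Substituting into the hub equation and using (5.7), we find
$$u_0=\frac iy\,\frac XV,\qquad X=1+\sum_k\frac1{t_k-iy},\qquad V=1+\sum_k\frac1{t_k(t_k-iy)}.$$
Both $X$ and $V$ lie in the open first quadrant. Hence $\operatorname{Re}(X/V)>0$, which gives $\operatorname{Im}u_0>0$.

Furthermore, $\operatorname{Im}X=y(\operatorname{Re}V-1)$, so
$$\operatorname{Im}\frac XV\le\frac{\operatorname{Im}X\,\operatorname{Re}V}{|V|^2}<y.$$
This means that $\operatorname{Re}u_0>-1$. Thus $1+u_0$ and $1/(t_k-iy)$ both lie in the open first quadrant, and $\operatorname{Im}u_k>0$.

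*Case 3.* A single node is covered by case 1, so let $m\ge2$. Let $\Pi_\nu$ be the eigenprojections of $L_S$. Each has a constant diagonal $q_\nu>0$, and $|(\Pi_\nu)_{j0}|\le q_\nu$. From $(L_S-\lambda)u=\mathbf 1-wu_0e_0$ we obtain the rational identities
$$\frac1{u_0}=w-\lambda-w\sum_{\nu>0}\frac{\nu q_\nu}{\nu-\lambda},\qquad\frac{u_j}{u_0}=X_j:=1+w\sum_{\nu>0}\frac{q_\nu-(\Pi_\nu)_{j0}}{\nu-\lambda}.$$
On $[0,\lambda_2(L_S))$, the function $1/u_0$ decreases from $w/m$ to $-\infty$. Its zero there is the least positive pole of $u_0$, which is $\beta$ by Lemma 1. Hence $\beta<\lambda_2(L_S)$, and
$$\frac1{u_0}=(\beta-\lambda)V,\qquad V=1+w\sum_{\nu>0}\frac{\nu q_\nu}{(\nu-\beta)(\nu-\lambda)}.$$
At $\lambda=\beta+iy$, both $X_j$ and $V$ have argument in $[0,\pi/2)$. Therefore $\operatorname{Im}u_j=y^{-1}\operatorname{Re}(X_j/V)>0$. ∎

## References

[1] S. Bakrani, N. Kiran, D. Eroglu and T. Pereira. Cycle-star motifs: network response to link modifications. *J. Nonlinear Sci.* 34, article 60, 2024. arXiv:2409.01244.

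[2] T. Pereira, J. Eldering, M. Rasmussen and A. Veneziani. Towards a theory for diffusive coupling functions allowing persistent synchronization. *Nonlinearity* 27:501–525, 2014.

[3] J. P. Pade and T. Pereira. Improving network structure can lead to functional failures. *Sci. Rep.* 5, 2015.

[4] C. Poignard, J. P. Pade and T. Pereira. The effects of structural perturbations on the synchronizability of diffusive networks. *J. Nonlinear Sci.* 29:1919–1942, 2019.

[5] X. Wu, X. Liu, C. Zhang, T. Chen and W. Lu. Spectral sensitivity of directed weighted networks: why weakening edges may trigger synchronization. arXiv:2605.11728, 2026.

[6] H.-T. Zhang, H. Cao and Z. Chen. A necessary and sufficient condition of an interfering reverse edge for a directed acyclic graph. *IEEE Trans. Autom. Control* 67:4885–4891, 2022.

[7] S. Gao, S. Zhang and X. Chen. Effects of adding edges on the consensus convergence rate of weighted directed chain networks. *IEEE Trans. Autom. Control* 70:4077–4084, 2025.

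[8] H. Cao, H.-T. Zhang and L. Xie. Synchronization acceleration of networked systems via edge addition to single-root weighted digraphs. *IEEE Trans. Autom. Control* 70:1730–1744, 2025.

[9] S. Jiang, J. Zhou, Y. Wang, J.-a. Lu and J. Lü. Jamming in multi-agent systems: a necessary and sufficient condition and minimum repair. arXiv:2612.16591, 2026.

[10] C. A. Desoer and M. Vidyasagar. *Feedback Systems: Input-Output Properties*. Academic Press, 1975.

[11] S. Kirkland and S. Fallat. Perron components and algebraic connectivity for weighted graphs. *Linear Multilinear Algebra* 44, 1998.

[12] I. Ben-Ari and R. Pinsky. Spectral analysis of a family of second-order elliptic operators with nonlocal boundary condition indexed by a probability measure. arXiv:0707.0612, 2007.

[13] M. Kolb and A. Wübker. Spectral analysis of diffusions with jump boundary. arXiv:1101.2679, 2011.

[14] R. A. Horn and C. R. Johnson. *Matrix Analysis*, second edition. Cambridge University Press, 2012.
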